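\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,geometry,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tG}{\widetilde{G}}

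\begin{document}

\title[Hopf-Galois structures of isomorphic type]{Hopf-Galois structures of isomorphic type\\ and fixed point free endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite Galois extension with group $G$ carries the classical and the canonical non-classical Hopf-Galois structures, both of type $G$. C. Tsang asked when there is a further structure of type $G$, and answered this for abelian and for quasisimple groups. We study the question for arbitrary $G$. We give a full answer for nilpotent groups, metabelian groups, groups of odd order, and complete groups, and we reduce the insolvable case to perfect groups. For a perfect group with trivial center and solvable outer automorphism group, we prove that there is no further structure exactly when $G$ is directly indecomposable and no proper normal subgroup $M$ contains a copy of $G/M$. We also count the structures of type $G$ for every direct product of quasisimple groups.
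\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a finite group. For $\sigma\in G$, define permutations of $G$ by
\[ \lambda(\sigma) = (x\mapsto \sigma x),\qquad \rho(\sigma) = (x\mapsto x\sigma^{-1}),\qquad \conj(\sigma)=\lambda(\sigma)\rho(\sigma).\]
The \emph{holomorph} of $G$ is the permutation group
\begin{equation}\label{Hol} \Hol(G) = \rho(G)\rtimes\Aut(G) = \lambda(G)\rtimes\Aut(G),\end{equation}
and a subgroup of it is \emph{regular} if it acts freely and transitively on $G$.

Now let $L/F$ be a Galois extension of fields with group $G$. The theorem of C. Greither and B. Pareigis \cite{GP} attaches to each Hopf-Galois structure on $L/F$ a group $N$ of order $|G|$, called its \emph{type}. Write $e(G,N)$ for the number of structures of type $N$. For $N=G$, a formula of N. P. Byott \cite{By96} reads
\[ e(G,G) = \#\{\mbox{regular subgroups of $\Hol(G)$ isomorphic to $G$}\}.\]
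The subgroups $\rho(G)$ and $\lambda(G)$ always contribute to this number. C. Tsang \cite[Question 1.1]{Ts} raised the following problem.

\begin{question}\label{Q} For which $G$ does some other subgroup contribute?
\end{question}

Let us call $G$ \emph{rigid} if no other subgroup does. This means that $e(G,G)=1$ for abelian $G$, and that $e(G,G)=2$ for non-abelian $G$. The answers obtained in \cite[Theorems 1.2 and 1.3]{Ts} are that
\begin{equation}\label{abelian}
\begin{array}{c}\mbox{an abelian group is rigid if and only if its order is}\\ \mbox{$1$, $2$ or $4$ times an odd squarefree number,}\end{array}
\end{equation}
and that every quasisimple group is rigid. The purpose of this paper is to extend the first result to a structure theorem for all rigid groups, and the second to a criterion for a large class of perfect groups.

All groups in this paper are finite. We write $Z(G)$, $[G,G]$, $\Inn(G)$ and $\Out(G)$ for the center, the commutator subgroup, and the inner and outer automorphism groups of $G$. The universal central extension of a perfect group $G$ is denoted by $\tG$; see \cite[Section 33]{As}. \emph{Indecomposable} always refers to direct products.

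\subsection{Non-perfect groups}

Our first theorem makes no assumption on $G$.

\begin{thm}\label{structure thm}
A group $G$ is rigid if and only if $G=C\times G_0$, where $C$ is cyclic of odd squarefree order coprime to $|G_0|$, and $G_0$ is a rigid member of one of the following families.
\begin{enumerate}[(1)]
\item $G_0$ has order dividing $4$, or is the quaternion group $Q_8$.
\item $G_0=K\rtimes\langle t\rangle$, where $K=[G_0,G_0]$ is non-trivial of odd order, $t$ has order $2$ or $4$, and $t^2\in Z(G_0)$.
\item $G_0$ is non-trivial and perfect.
\end{enumerate}
Every group in family $(1)$ is rigid. A group in family $(2)$ is rigid if the automorphism of $K$ induced by $t$ commutes with no other involution of $\Aut(K)$, and it is not rigid if $K$ is a direct product of two non-trivial $t$-invariant subgroups.
\end{thm}

In particular, an insolvable rigid group is the direct product of a cyclic group and a perfect group. For several classes of solvable groups we obtain a complete list.

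\begin{cor}\label{list cor}
Suppose that $G$ is nilpotent, or metabelian, or of odd order, or solvable of order divisible by $8$. Then $G$ is rigid if and only if $G=C\times G_0$, where $C$ is as in Theorem~\ref{structure thm} and $G_0$ is a group of order dividing $4$, the group $Q_8$, a dihedral group of order $2p^k$, or a dicyclic group of order $4p^k$, with $p$ an odd prime.
\end{cor}

Individual entries of this list were known to be rigid from explicit enumerations; see for example \cite{TT} for $Q_8$ and \cite{Ko} for dihedral groups. The main point is that the list is complete. Both results are proved in Section~\ref{nonperfect sec}.

\subsection{Perfect groups}

S. Carnahan and L. N. Childs \cite{CC} proved that non-abelian simple groups are rigid. After extending this to quasisimple groups, Tsang showed that these admit no structure of any other type \cite{TsQS}, related $e(G,G)$ to fixed point free endomorphisms for many almost simple groups \cite{TsAS}, and proved in \cite{TsCS} that
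\begin{equation}\label{Tn} e(T^n,T^n) = 2^n(1+n|\Aut(T)|)^{n-1}\quad\mbox{for $T$ non-abelian simple}.\end{equation}
For wider classes of groups, regular subgroups have been studied under an extra condition. A. Caranti and F. Dalla Volta \cite{CDV} treat, for perfect $G$, those which are normal in $\Hol(G)$. A. Entin and Tsang \cite{ET} treat, for centerless $G$, those which lie in $\lambda(G)\rho(G)$ together with their centralizer. We shall impose no such condition, and no restriction on the composition factors of $G$.

Let us say that a group $P$ is \emph{reduced} if no proper normal subgroup $M$ of $P$ contains a subgroup isomorphic to $P/M$. Equivalently, an endomorphism of $P$ whose square is trivial is itself trivial.

\begin{thm}\label{perfect thm}
Let $G$ be a non-trivial perfect group which has no non-trivial homomorphism to $\Out(G)$. This holds, for instance, if $\Out(G)$ is solvable.
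\begin{enumerate}[(a)]
\item Suppose that $|Z(G)|$ is coprime to the order of the Schur multiplier of $G$. Then $e(G,G)=2$ if and only if $G$ is indecomposable and reduced.
\item Whatever the center may be, we have $e(G,G)=2$ if $G/Z(G)$ is indecomposable and $\tG$ is reduced.
\end{enumerate}
\end{thm}

The two conditions in (b) hold whenever $G$ has only one non-abelian composition factor, counted with multiplicity, because the proper normal subgroups of $\tG$ are then solvable. Since $\Out(G)$ is solvable for quasisimple $G$, this contains \cite[Theorem 1.3]{Ts}. As an example of (a), for $m,n\geq5$ the natural wreath product $A_m\wr A_n$ is rigid if and only if $m<n$.

Combining the two theorems, we settle Question~\ref{Q} for a class which includes all complete groups.

\begin{cor}\label{complete cor}
Let $G$ be a non-trivial group with trivial center and with no non-trivial homomorphism to $\Out(G)$. Then $e(G,G)=2$ if and only if either $[G,G]$ has odd order and index two, or $G$ is perfect, indecomposable and reduced.
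\end{cor}

For direct products of quasisimple groups we can determine $e(G,G)$ exactly, with no hypothesis on $\Out(G)$ or $Z(G)$. The next theorem contains both (\ref{Tn}) and \cite[Theorem 1.3]{Ts}.

\begin{thm}\label{count thm}
Let $G=X_1^{n_1}\times\cdots\times X_r^{n_r}$, where $X_1,\dots,X_r$ are pairwise non-isomorphic quasisimple groups and $n_i\geq1$. Let $h_i$ be the number of homomorphisms from $\prod_{j\neq i}X_j^{n_j}$ to $X_i$. Then
\[ e(G,G) = \prod_{i=1}^r 2^{n_i}\,h_i\,\bigl(h_i+n_i|\Aut(X_i)|\bigr)^{n_i-1}.\]
\end{thm}

These three results are proved in Section~\ref{perfect sec}. The main new ingredient is Proposition~\ref{word prop}, which shows that the two members of a fixed point free pair of endomorphisms of a perfect group always have a trivial composite of some length.

One would like the criterion of Theorem~\ref{perfect thm}(a) to hold for all perfect groups. This is false: Section~\ref{example sec} shows that neither of its hypotheses can be removed. We do not decide Question~\ref{Q} for all perfect groups outside these hypotheses, nor for the groups in family (2) which satisfy neither condition of Theorem~\ref{structure thm}.

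\section{Regular subgroups of the holomorph}

By a \emph{regular embedding} we mean an injective homomorphism $\beta:G\longrightarrow\Hol(G)$ with regular image. We shall often use that $\lambda(\sigma)\in\rho(G)$, or $\rho(\sigma)\in\lambda(G)$, holds only for $\sigma\in Z(G)$.

\subsection{Crossed homomorphisms}

Following \cite{Ts,TsAS}, we use (\ref{Hol}) to write a regular embedding as
\begin{equation}\label{fgh} \beta(\sigma) = \rho(\fg(\sigma))\ff(\sigma) = \lambda(\fg(\sigma))^{-1}\fh(\sigma),\qquad \fh(\sigma)=\conj(\fg(\sigma))\ff(\sigma).\end{equation}
Here $\ff,\fh\in\Hom(G,\Aut(G))$, and $\fg$ is a bijection of $G$ with $\fg(\sigma\tau)=\fg(\sigma)\cdot\ff(\sigma)(\fg(\tau))$. If $\ff$ is trivial then $\beta(G)=\rho(G)$, and if $\fh$ is trivial then $\beta(G)=\lambda(G)$.

Let $M$ be an $\ff(G)$-invariant normal subgroup of $G$. Then $\beta$ induces a transitive action $G\longrightarrow\Hol(G/M)$. The stabilizer of the identity coset is $\fg^{-1}(M)$, which is therefore a subgroup of order $|M|$. In particular, we have $\fg(M)=M$ for every normal Hall subgroup $M$.

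The next lemma repeats an argument used for abelian groups in \cite[Section 3.1]{Ts}.

\begin{lem}\label{coprime lem}
If $G=A\times B$ with $|A|$ and $|B|$ coprime, then $e(G,G)=e(A,A)e(B,B)$. If moreover $A$ is cyclic of squarefree order, then $G$ is rigid if and only if $B$ is.
\end{lem}
\begin{proof}
Let $\beta$ be a regular embedding. We have $\fg(A)=A$ and $\fg(B)=B$. Comparing components in
\[ \fg(a)\cdot\ff(a)(\fg(b)) = \fg(ab) = \fg(b)\cdot\ff(b)(\fg(a))\qquad(a\in A,\ b\in B),\]
we find that $\ff(A)$ is trivial on $B$ and $\ff(B)$ is trivial on $A$. So $\beta(G)$ is the product of the regular subgroups $\beta(A)$ of $\Hol(A)$ and $\beta(B)$ of $\Hol(B)$. Conversely, any such product is regular. The second claim now follows from (\ref{abelian}).
\end{proof}

\subsection{Fixed point free endomorphisms}

An endomorphism $\psi$ of $G$ is \emph{fixed point free} if it fixes only the identity. In this case $\sigma\mapsto\sigma\psi(\sigma)^{-1}$ is bijective, and so
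\[ R_\psi = \{\lambda(\sigma)\rho(\psi(\sigma)) : \sigma\in G\}\]
is a regular subgroup isomorphic to $G$. This construction, and its extension to pairs of homomorphisms, come from \cite{CC,Ch,BC}.

\begin{lem}\label{fpf lem}
If $G$ is rigid, then every fixed point free endomorphism of $G$ has central image, and $G$ is not a direct product of two non-abelian groups.
\end{lem}
\begin{proof}
If $R_\psi=\lambda(G)$ then $\psi(G)\subset Z(G)$, and if $R_\psi=\rho(G)$ then $G$ is abelian. If $G=A\times B$ with $A$ and $B$ non-abelian, then $\lambda(A)\rho(B)$ is regular, isomorphic to $G$, and different from $\lambda(G)$ and $\rho(G)$.
\end{proof}

\subsection{Conjugates of the left regular representation}

For every permutation $\pi$ of $G$, the group $\pi\lambda(G)\pi^{-1}$ is regular and isomorphic to $G$. We give two choices of $\pi$ for which it lies in $\Hol(G)$. The first is a variant of the construction of regular subgroups from bilinear maps in \cite{Ca}.

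\begin{lem}\label{quadratic lem}
Let $G$ be rigid and let $z\in Z(G)$ have prime order $p$. Let $q:G\longrightarrow\bZ/p\bZ$ be constant on the cosets of $\langle z\rangle$, and suppose that
\[ b(x,y) = q(xy)-q(x)-q(y)\]
is a homomorphism in each variable and is not identically zero. Then $x\sigma=\sigma xz^{b(\sigma,x)}$ for all $\sigma,x\in G$. In particular, we have $b(x,x)=0$ for all $x\in G$.
\end{lem}
\begin{proof}
The map $\pi(x)=xz^{q(x)}$ has inverse $x\mapsto xz^{-q(x)}$, and
\begin{equation}\label{twist} (\pi\lambda(\sigma)\pi^{-1})(x) = \sigma z^{q(\sigma)}\cdot xz^{b(\sigma,x)}.\end{equation}
Since $b(\sigma,z)=b(\sigma,1)=0$, the map $x\mapsto xz^{b(\sigma,x)}$ is an automorphism. Hence $\pi\lambda(G)\pi^{-1}$ lies in $\Hol(G)$. It is not $\lambda(G)$ because $b\neq0$, so it is $\rho(G)$. Thus (\ref{twist}) equals $x\sigma z^{q(\sigma)}$, which is the claim.
\end{proof}

\begin{lem}\label{index two lem}
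Let $G$ be rigid and let $H$ be a subgroup of index two. Then the involutions of $H$ lie in $Z(G)$, and the elements of order four of $H$ lie in $Z(H)$.
\end{lem}
\begin{proof}
Put $\chi(x)=0$ for $x\in H$ and $\chi(x)=1$ otherwise. If $y\in H$ is an involution, then $x\mapsto y^{\chi(x)}$ is a fixed point free endomorphism, so $y\in Z(G)$ by Lemma~\ref{fpf lem}.

Now let $y\in H$ have order four, so that $z=y^2$ is central in $G$. For $\pi(x)=xy^{\chi(x)}$ we have
\[ (\pi\lambda(\sigma)\pi^{-1})(x) = \sigma xy^{\chi(\sigma x)-\chi(x)} = \begin{cases}\sigma x&\mbox{if }\sigma\in H,\\ \sigma\cdot xz^{\chi(x)}\cdot y&\mbox{if }\sigma\notin H.\end{cases}\]
As $x\mapsto xz^{\chi(x)}$ is an automorphism, the group $R=\pi\lambda(G)\pi^{-1}$ lies in $\Hol(G)$. If $R=\rho(G)$, then $\lambda(H)\subset\rho(G)$ and $H$ is central. If $R=\lambda(G)$, then for $\sigma\notin H$ the permutation above must be $\lambda(\sigma y)$, and evaluating it at $x\in H$ gives $xy=yx$.
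\end{proof}

\subsection{Action via inner automorphisms}

We recall two standard facts about a perfect group $P$. The quotient $P/Z(P)$ has trivial center (Gr\"un's lemma). Also, an automorphism $\varphi$ of $P$ which is trivial on $P/Z(P)$ is trivial, because $\sigma\mapsto\varphi(\sigma)\sigma^{-1}$ is a homomorphism to $Z(P)$.

\begin{lem}\label{lift lem}
Let $G$ be perfect and let $\beta$ be a regular embedding with $\ff(G)\subset\Inn(G)$. Let $\pi:P\longrightarrow G$ be the universal central extension. If $|Z(G)|$ is coprime to the order of the Schur multiplier of $G$, we also allow $\pi$ to be the identity of $G$. Then there are $f,g\in\End(P)$ such that
\[ \beta(\pi(\sigma)) = \lambda(\pi f(\sigma))\,\rho(\pi g(\sigma))\quad\mbox{for all }\sigma\in P.\]
\end{lem}
\begin{proof}
The image of $\beta$ lies in $\rho(G)\Inn(G)=\lambda(G)\rho(G)$. We have $\pi^{-1}(Z(G))=Z(P)$ by Gr\"un's lemma, so the surjection
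\[ P\times P\longrightarrow\lambda(G)\rho(G);\qquad (x,y)\mapsto\lambda(\pi(x))\rho(\pi(y))\]
has central kernel. We need its pullback along $\beta\pi$ to split. For $P=\tG$, every central extension of $P$ splits. For $P=G$, the kernel is isomorphic to $Z(G)$, and $H^2(G,Z(G))\simeq\Hom(H_2(G,\bZ),Z(G))=0$.
\end{proof}

\section{Applications: non-perfect groups}\label{nonperfect sec}

We shall use that groups of odd order are solvable \cite{FT}. We also need a theorem of It\^o \cite[Satz IV.5.5]{Hu}: a group in which all elements of order two or four are central has a normal $2$-complement.

\subsection{Reduction to the three families}

\begin{lem}\label{odd lem}
Let $G$ be rigid and let $p$ be an odd prime dividing the order of $G/[G,G]$. Then $G$ is the direct product of a group of order $p$ and a group of order coprime to $p$.
\end{lem}
\begin{proof}
Fix a surjective homomorphism $\chi:G\longrightarrow\bZ/p\bZ$, and let $y$ be any element of order $p$. Replacing $y$ by $y^{-1}$ if necessary, we may assume that $\chi(y)\neq1$. Then $x\mapsto y^{\chi(x)}$ is fixed point free, so $y$ is central by Lemma~\ref{fpf lem}. If $\chi(y)=0$, then Lemma~\ref{quadratic lem} applies with $z=y$ and $q=\chi^2$. This is impossible because $b(x,x)=2\chi(x)^2$ does not vanish identically. Hence $\ker(\chi)$ has order coprime to $p$, and $G=\langle y\rangle\times\ker(\chi)$.
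\end{proof}

\begin{lem}\label{even lem}
If $G$ is rigid and $G/[G,G]$ is a non-trivial $2$-group, then $G$ lies in family $(1)$ or $(2)$.
\end{lem}
\begin{proof}
Let $H$ be a subgroup of index two. By Lemma~\ref{index two lem} and It\^o's theorem, it has a normal $2$-complement $K$. Then $G=K\rtimes S$ for a Sylow $2$-subgroup $S$, and $K\subset[G,G]$ by hypothesis.

First, suppose that $S=\langle t\rangle$ is cyclic, so that $K=[G,G]$. If $|S|\geq4$, then the involution $z$ of $S$ lies in $H$ and is therefore central. It remains to exclude $|S|\geq8$. In that case there is a homomorphism $\chi:G\longrightarrow\bZ/4\bZ$ with $\chi(t)=1$ and $\chi(z)=0$. The function $q(x)=\binom{\chi(x)}{2}\bmod 2$ is well-defined, and $b(x,y)=\chi(x)\chi(y)\bmod2$. Then $b(t,t)\neq0$, contrary to Lemma~\ref{quadratic lem}.

Next, suppose that $S$ is not cyclic. Choose a surjective homomorphism
\[(\chi_1,\chi_2):G\longrightarrow\bZ/2\bZ\times\bZ/2\bZ,\]
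and let $D$ be its kernel. Every element of $G$ lies in a subgroup of index two, so all involutions are central by Lemma~\ref{index two lem}. If $|D|$ is odd, then $S$ is a central Klein four-group and $G=K\times S$. In this case $K$ is perfect, whence $K=1$ and $|G|=4$.

If $|D|$ is even, apply Lemma~\ref{quadratic lem} to any involution $z\in D$ and to $q=\chi_1\chi_2$. Here
\[ b(x,y)=\chi_1(x)\chi_2(y)+\chi_2(x)\chi_1(y),\]
and we obtain $[G,G]=\langle z\rangle$ and $Z(G)=D$. Thus $K=1$. Moreover, every involution lies in $D$ and so generates $[G,G]$. Hence $G$ is a non-cyclic $2$-group with a unique involution, that is, a generalized quaternion group. Since $[G,G]$ has order two, we have $G\simeq Q_8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure thm}: first statement]
The backward implication is Lemma~\ref{coprime lem}. If $G$ is rigid, then repeated use of Lemmas~\ref{odd lem} and~\ref{coprime lem} gives $G=C\times G_0$, where $C$ is as stated, $G_0$ is rigid, and $G_0/[G_0,G_0]$ is a $2$-group. Either $G_0$ is perfect or Lemma~\ref{even lem} applies.
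\end{proof}

\subsection{The first two families}

By (\ref{abelian}), the only group to consider in family (1) is $Q_8$. We include a short proof of this known case.

\begin{lem}\label{Q8 lem} The group $G=Q_8$ is rigid.
\end{lem}
\begin{proof}
For a regular embedding $\beta$, the subgroup $\fg^{-1}(Z(G))$ has order two and so equals $Z(G)$. Thus $\beta$ induces a regular embedding of $G/Z(G)$, and $\ff(G)$ acts trivially on $G/Z(G)$ by (\ref{abelian}). Such automorphisms of $Q_8$ are inner, so $\beta(G)\subset\lambda(G)\rho(G)$. If $x$ and $y$ are both non-central, then $\lambda(x)\rho(y)$ has trivial square. Hence the elements of order four in $\beta(G)$ lie in $\lambda(G)\cup\rho(G)$. Two non-commuting ones generate $\beta(G)$, and they lie both in $\lambda(G)$ or both in $\rho(G)$.
\end{proof}

In the next two lemmas, let $G=K\rtimes\langle t\rangle$ belong to family (2). The quotient $K/[K,t]$ is perfect of odd order, so $K=[K,t]$. In particular, the element $t$ induces an involution $\tau\in\Aut(K)$, and its conjugates generate $G$.

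\begin{lem}\label{family two lem}
If $\tau$ commutes with no other involution of $\Aut(K)$, then $G$ is rigid.
\end{lem}
\begin{proof}
Let $\beta$ be a regular embedding. Since $\fg(K)=K$, it induces a regular embedding of $G/K$. By (\ref{abelian}), the group $\ff(G)$ acts trivially on $G/K$, and so $\fg(t)\in Kt^{\pm1}$. Put
\[ \Gamma=\Inn(G)\ff(G),\qquad O=\conj(K)\ff(K).\]
As $\Gamma$ acts trivially on $G/K$, we have $[\Gamma,\Inn(G)]\subset\conj(K)$. It follows that $O$ is a normal subgroup of $\Gamma$ of odd order, and that $\Gamma/O$ is an abelian $2$-group, generated by the images of $\conj(t)$ and $\ff(t)$.

An automorphism of $G$ which is trivial on $K$ and on $G/K$ has odd order. Therefore a Sylow $2$-subgroup of $\Gamma$ containing $\conj(t)$ embeds into $\Aut(K)$. It is abelian, and by hypothesis it has only one involution. Hence $\Gamma/O$ is cyclic, with involution $\conj(t)O$. By (\ref{fgh}) we have
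\[ \fh(t)\equiv\conj(t)\ff(t)\pmod O.\]
If one of the $2$-elements $\ff(t),\fh(t)$ lies in $O$, then it is trivial. In that case $\ff$ or $\fh$ is trivial, and we are done.

Otherwise, both elements have order four modulo $O$. With $z=t^2$, the involutions $\ff(z)$, $\fh(z)$ and $\conj(t)$ then lie in the same coset of $O$, so they are conjugate under $O$ by Sylow's theorem. From (\ref{fgh}) and $\fg(K)=K$ we get $O=\fh(K)\ff(K)$. Since $z$ is central, $\ff(z)$ commutes with $\ff(K)$ and $\fh(z)$ commutes with $\fh(K)$. An element of $\fh(K)\ff(K)$ conjugates $\ff(z)$ to $\fh(z)$, so these two involutions are equal and centralize $O$. Their conjugate $\conj(t)$ then centralizes $\conj(K)$. This says that $K=[K,t]$ is central in $G$, whence $K=1$, a contradiction.
\end{proof}

\begin{lem}\label{split lem}
If $K=K_1\times K_2$ with $K_1,K_2$ non-trivial and $t$-invariant, then $G$ is not rigid.
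\end{lem}
\begin{proof}
Let $\alpha\in\Aut(G)$ agree with $\tau$ on $K_1$ and fix $K_2\langle t\rangle$ pointwise. Then $u=\rho(t)\alpha$ satisfies $u^2=\rho(t^2)$, and for $k_i\in K_i$ we have
\[ u\lambda(k_1)u^{-1}=\lambda(\tau(k_1)),\qquad u\rho(k_2)u^{-1}=\rho(\tau(k_2)).\]
So $k_1k_2t^j\mapsto\lambda(k_1)\rho(k_2)u^j$ is a homomorphism. It is a regular embedding, because the permutation on the right sends $1$ to $k_1t^{-j}k_2^{-1}$. Neither of the groups $K_i=[K_i,t]$ is central, so its image is neither $\rho(G)$ nor $\lambda(G)$.
\end{proof}

Lemmas~\ref{Q8 lem}, \ref{family two lem} and~\ref{split lem} complete the proof of Theorem~\ref{structure thm}.

\begin{proof}[Proof of Corollary~\ref{list cor}]
Family (3) cannot occur, and family (2) can occur only in the metabelian case. There $K=[K,t]$ is abelian, so $t$ inverts it. If $K$ is cyclic of prime power order, then $\Aut(K)$ is cyclic and $G_0$ is rigid by Lemma~\ref{family two lem}. These are the stated dihedral and dicyclic groups. For all other abelian $K$, Lemma~\ref{split lem} applies.
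\end{proof}

\section{Applications: perfect groups}\label{perfect sec}

We shall need the following consequences of the classification of finite simple groups.

\begin{prop}\label{CFSG prop} Let $T$ be a non-abelian simple group.
\begin{enumerate}[(a)]
\item Every automorphism of $T$ fixes a non-identity element.
\item The group $\Out(T)$ is solvable, and $|\Out(T)|<|T|$.
\end{enumerate}
\end{prop}
\begin{proof} See \cite[Theorems 1.46 and 1.48]{Go} and \cite[Lemma 2.2]{Qu}.
\end{proof}

\subsection{Pairs of endomorphisms}

Our graphs may have loops and multiple edges, and these count as cycles. The idea of the next lemma is taken from the proof of (\ref{Tn}) in \cite[Section 2]{TsCS}.

\begin{lem}\label{cycle lem}
For $1\leq j\leq r$, let $u_j,v_j$ be homomorphisms from a group $P$ onto a non-abelian simple group $T_j$. Suppose that the map
\[ c:P\longrightarrow T_1\times\cdots\times T_r;\qquad c(\sigma)=(u_j(\sigma)v_j(\sigma)^{-1})_j\]
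is surjective. Then the graph with one edge joining $\ker(u_j)$ and $\ker(v_j)$ for each $j$ has no cycle.
\end{lem}
\begin{proof}
Suppose that there is a cycle. Surjectivity is preserved if we discard an index $j$ or exchange $u_j$ with $v_j$. So we may assume that $\ker(u_j)=L_j$ and $\ker(v_j)=L_{j+1}$, with indices modulo $r$. Regard $u_j$ and $v_j$ as isomorphisms from $P/L_j$ and $P/L_{j+1}$ to $T_j$. Then $c$ factors through
\[ \overline{c}:\prod_j P/L_j\longrightarrow\prod_j T_j;\qquad (x_j)_j\mapsto(u_j(x_j)v_j(x_{j+1})^{-1})_j.\]
This is a surjection between sets of equal size, so it is injective. Put $\theta_j=v_j^{-1}u_j$. By Proposition~\ref{CFSG prop}(a), the automorphism $\theta_r\cdots\theta_1$ of $P/L_1$ fixes some $x_1\neq1$. Setting $x_{j+1}=\theta_j(x_j)$, we obtain a non-identity tuple with the same image as the identity, a contradiction.
\end{proof}

In the next two propositions, let $P$ be a perfect group and let $f,g\in\End(P)$ be such that
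\begin{equation}\label{weak} P\longrightarrow P/Z(P);\quad \sigma\mapsto f(\sigma)g(\sigma)^{-1}Z(P)\quad\mbox{is surjective}.\end{equation}
In the language of \cite{Ts}, the pair is weakly fixed point free. We write $0$ for the trivial endomorphism.

\begin{prop}\label{word prop}
The semigroup $W$ generated by $f$ and $g$ under composition contains $0$.
\end{prop}
\begin{proof}
Let $\cM$ be the set of maximal normal subgroups of $P$. The quotients $P/M$ for $M\in\cM$ are non-abelian simple. Hence $P\longrightarrow\prod_{M\in\cM}P/M$ is surjective and is trivial on $Z(P)$. Adjoin a symbol $*$ to $\cM$. For $\varphi\in\End(P)$, put $*^\varphi=*$ and
\[ M^\varphi=\begin{cases}\varphi^{-1}(M)&\mbox{if }\varphi(P)M=P,\\ *&\mbox{otherwise}.\end{cases}\]
In the first case $\varphi$ induces an isomorphism $P/M^\varphi\simeq P/M$. From this we see that $M^\varphi\in\cM\cup\{*\}$ and that $M^{\varphi\psi}=(M^\varphi)^\psi$ for all $\varphi,\psi\in\End(P)$.

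Let $\cM_0$ consist of those $M\in\cM$ such that $M^w\neq*$ for every $w\in W$. For $M\in\cM_0$, the homomorphisms $P\longrightarrow P/M$ induced by $f$ and $g$ are surjective, and their kernels $M^f$ and $M^g$ lie in $\cM_0$ again. By (\ref{weak}) and Lemma~\ref{cycle lem}, joining $M^f$ to $M^g$ for each $M\in\cM_0$ produces a graph on $\cM_0$ without cycles. It has as many edges as vertices, so $\cM_0$ is empty.

We now argue as one does to find a synchronizing word for an automaton. Choose $w\in W$ for which the number of $M\in\cM$ with $M^w\neq*$ is least. If there were such an $M$, then $(M^w)^{w'}=*$ for some $w'\in W$, and $ww'$ would give a smaller number. Hence $w(P)M\neq P$ for all $M\in\cM$.

Finally, some power $\varepsilon$ of $w$ is idempotent, and then $P=\varepsilon(P)\ker(\varepsilon)=w(P)\ker(\varepsilon)$. So $\ker(\varepsilon)$ lies in no member of $\cM$, which means that $\varepsilon=0$.
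\end{proof}

\begin{prop}\label{kernel prop}
If $P$ is reduced, then $P=\ker(f)\ker(g)$.
\end{prop}
\begin{proof}
We use an argument familiar from reduced rings. Let $\varphi,\psi,\theta\in\End(P)$ with $\varphi\psi=0$. Then $(\psi\varphi)^2=0$, so $\psi\varphi=0$. It follows that $(\varphi\theta\psi)^2=0$, so $\varphi\theta\psi=0$. Thus a product equal to $0$ remains so when a factor is inserted at any position.

By Proposition~\ref{word prop}, some word in $f$ and $g$ equals $0$. By inserting letters we may turn it into $(fg)^{2^k}$ for some $k$. Hence $fg=0$, and then also $gf=0$. This means that $g(P)\subset\ker(f)$ and $f(P)\subset\ker(g)$. Now (\ref{weak}) gives $P=\ker(f)\ker(g)Z(P)$, and the claim follows because $P$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{perfect thm}]
An endomorphism with trivial square is fixed point free, and all non-trivial quotients of $G$ are non-abelian. So if $G$ is rigid, then it is reduced and indecomposable by Lemma~\ref{fpf lem}.

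For the remaining claims, assume the stated conditions, and take $P=G$ in (a) and $P=\tG$ in (b). Let $\beta$ be a regular embedding. We have $\ff(G)\subset\Inn(G)$ by the hypothesis on $\Out(G)$, so Lemma~\ref{lift lem} provides $f,g\in\End(P)$. They satisfy (\ref{weak}) because $\beta(G)$ is transitive, and $\ker(f)\cap\ker(g)\subset\ker(\pi)$ because $\beta$ is injective. By Proposition~\ref{kernel prop} we have $P=\ker(f)\ker(g)$. It suffices to show that $f$ or $g$ is trivial, for then $\beta(G)$ is $\rho(G)$ or $\lambda(G)$.

In (a), we have $G=\ker(f)\times\ker(g)$, and we are done since $G$ is indecomposable. In (b), the images of $\ker(f)$ and $\ker(g)$ in $P/Z(P)$ commute with each other and generate this group. Their intersection is central, hence trivial by Gr\"un's lemma. As $P/Z(P)\simeq G/Z(G)$ is indecomposable, one of the two kernels maps onto $P/Z(P)$. That kernel equals $P$ because $P$ is perfect.
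\end{proof}

\begin{proof}[Proof of Corollary~\ref{complete cor}]
For perfect $G$, this is Theorem~\ref{perfect thm}(a). If $G$ is rigid and not perfect, then, its center being trivial, Theorem~\ref{structure thm} places it in family (2) with $t^2=1$. Conversely, suppose that $K=[G,G]$ has odd order and index two, and write $G=K\rtimes\langle t\rangle$. Then $|\Out(G)|$ is odd by hypothesis, so $4$ does not divide $|\Aut(G)|$. The centralizer of $\tau$ in $\Aut(K)$ embeds into $\Aut(G)$, by letting its elements fix $t$. Hence $\tau$ is its only involution, and Lemma~\ref{family two lem} applies.
\end{proof}

\subsection{Necessity of the hypotheses}\label{example sec}

Each of the two groups below is perfect, indecomposable and reduced, but is not rigid.

\begin{example}
Let $V$ be the additive group of $3\times3$ matrices over $\bF_2$, and put $G=V\rtimes\GL_3(\bF_2)$, with $(X,a)(Y,b)=(X+aY,ab)$. This group is perfect and has trivial center. It has only one non-abelian composition factor, so it is indecomposable and reduced. A direct calculation shows that
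\[ \beta(Y,b):(X,a)\mapsto(Y^{\top}+Xb^{\top},\,ab^{-1})\]
defines a regular action of $G$ on itself. The permutation $\beta(Y,b)$ is the automorphism $(X,a)\mapsto(Xb^\top,a)$ followed by $\lambda(Y^\top,1)\rho(0,b)$. For $b\neq1$ this automorphism is outer, since inner automorphisms act on $V$ by left multiplication. Thus $\beta(G)$ lies in $\Hol(G)$ but not in $\lambda(G)\rho(G)$, and the hypothesis on $\Out(G)$ cannot be removed.
\end{example}

\begin{example}
Let $G$ be the central product of $A=\SL_2(\bF_5)$ and $B=\SL_2(\bF_7)$, with their centers identified. Then $\Out(G)$ embeds into $\Out(G/Z(G))$, which is solvable. Every non-trivial perfect normal subgroup contains $Z(G)$, so $G$ is indecomposable. For a proper normal subgroup $M$, one of the primes $5$ and $7$ divides $|G/M|$ but not $|M|$, so $G$ is reduced. However, as in \cite{CDV}, the subgroup $\lambda(A)\rho(B)$ is regular. It is isomorphic to $G$ because $\lambda$ and $\rho$ agree on $Z(G)$. So the hypothesis on $Z(G)$ in Theorem~\ref{perfect thm}(a) cannot be removed either.
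\end{example}

\subsection{Direct products of quasisimple groups}

Let $G=G_1\times\cdots\times G_n$ with each $G_j$ quasisimple, and put $T_j=G_j/Z(G_j)$. Then $\tG=\tG_1\times\cdots\times\tG_n$, and we write $\pi:\tG\longrightarrow G$ for the natural map. The $j$th component of a homomorphism $\varphi$ with values in $G$ is denoted by $\varphi_j$.

As in \cite{TsCS}, we shall exclude outer actions and then count trees. The additional difficulties are the centers, and the homomorphisms between non-isomorphic factors. The latter are controlled by the next lemma, which also applies to homomorphisms defined on $G$ after composing with $\pi$.

\begin{lem}\label{order lem}
If $\varphi\in\Hom(\tG,G_j)$ is non-trivial on $\tG_i$, then $|T_i|\leq|T_j|$. In the case of equality, we have $\varphi(\tG_i)=G_j$, and $\varphi$ is trivial on $\tG_k$ for all $k\neq i$.
\end{lem}
\begin{proof}
The perfect group $\varphi(\tG_i)$ is not central, so its image in $T_j$ is a non-trivial quotient of $\tG_i$ and has order at least $|T_i|$. If $|T_i|=|T_j|$, then $\varphi(\tG_i)Z(G_j)=G_j$, whence $\varphi(\tG_i)=G_j$. For $k\neq i$, the group $\varphi(\tG_k)$ is then both central and perfect.
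\end{proof}

To $\psi\in\End(G)$ we attach a directed graph on $\{1,\dots,n\}$, with an arrow $i\to j$ whenever $\psi_j$ is non-trivial on $G_i$.

\begin{lem}\label{forest lem}
An endomorphism of $G$ is fixed point free if and only if its graph has no directed cycle. In the notation of Theorem~\ref{count thm}, the number of such endomorphisms is
\[ \prod_{i=1}^r h_i\bigl(h_i+n_i|\Aut(X_i)|\bigr)^{n_i-1}.\]
\end{lem}
\begin{proof}
If there is no directed cycle, then $\psi^n$ is trivial and $\psi$ is fixed point free. Suppose that there is one. By Lemma~\ref{order lem}, for each of its arrows $i\to j$, the map $\psi_j$ is the projection to $G_i$ followed by a surjection onto $G_j$. In particular, the factors on the cycle are isomorphic. Apply Lemma~\ref{cycle lem} to the maps $G\longrightarrow T_j$ induced by the identity and by $\psi$, for $j$ on the cycle. It shows that $\sigma\mapsto\sigma\psi(\sigma)^{-1}$ is not surjective, so $\psi$ is not fixed point free.

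Now let $G_j\simeq X_i$, and put $a_i=|\Aut(X_i)|$. By Lemma~\ref{order lem} there are two kinds of choices for $\psi_j$. It may be trivial on all factors isomorphic to $X_i$, which gives $h_i$ choices. Otherwise, it is the projection to one such factor followed by one of $a_i$ isomorphisms. There is no directed cycle exactly when, for each $i$, the arrows among these $n_i$ factors form a rooted forest whose roots are the indices of the first kind. The number of rooted forests with $k$ trees on $m$ labelled vertices is $\binom{m-1}{k-1}m^{m-k}$; see \cite{Cl}. The claim follows from
\[ \sum_{k=1}^{n_i}\binom{n_i-1}{k-1}n_i^{n_i-k}h_i^ka_i^{n_i-k}=h_i(h_i+n_ia_i)^{n_i-1}.\qedhere\]
\end{proof}

For the next two lemmas, fix a regular embedding $\beta$ of $G$.

\begin{lem}\label{inner lem} We have $\ff(G)\subset\Inn(G)$.
\end{lem}
\begin{proof}
The group $\ff(G)$ permutes the simple factors of $G/Z(G)$. Suppose that it has an orbit of length $m>1$, consisting of copies of $T$. Then $m\geq5$ because $G$ is perfect. Via $\beta$, the group $G$ acts transitively on the corresponding quotient $T^m$, with image
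\[ E\subset\Hol(T^m)=\Hol(T)^m\rtimes S_m.\]
Let $U$ be the product of those $G_i$ which have non-trivial image in $S_m$. The kernel of $G\longrightarrow S_m$ is the product of the other factors with a subgroup of $Z(U)$, so it centralizes $U$. Since $U$ permutes the $m$ coordinates transitively, the coordinates of any element of $E\cap\Hol(T)^m$ are conjugate to one another. Hence this group embeds into $\Hol(T)$ by the first projection. As $|T|^m$ divides $|E|$, we deduce that
\[ |T|^{m-2}\mbox{ divides }m!\,|\Out(T)|.\]
By Proposition~\ref{CFSG prop}(b), there is a prime $p$ whose exponent $v$ in $|T|$ exceeds its exponent in $|\Out(T)|$. The exponent of $p$ in $m!$ is at most $(m-1)/(p-1)$, so
\[ (m-3)v+1\leq\frac{m-1}{p-1}.\]
For odd $p$ this gives $m\leq3$. For $p=2$ we have $v\geq2$, and it gives $m\leq4$. Both contradict $m\geq5$.

Thus $\ff(G)$ normalizes every $T_j$. It acts on each of them by inner automorphisms, since $G$ is perfect and $\Out(T_j)$ is solvable. The lemma follows because $\Aut(G)$ acts faithfully on $G/Z(G)$.
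\end{proof}

By Lemma~\ref{lift lem}, there are now $f,g\in\Hom(\tG,G)$ with $\beta(\pi(\sigma))=\lambda(f(\sigma))\rho(g(\sigma))$. For each integer $s$, put $I_s=\{i:|T_i|=s\}$. Let $j\in I_s$. By Lemma~\ref{order lem}, the map $f_j$ is non-trivial on $\tG_i$ for at most one $i\in I_s$. Call this $i$ the \emph{source} of $f_j$, and let the source be $0$ if there is no such $i$. Define the source of $g_j$ in the same way. Let $\Gamma_s$ be the graph on $I_s\cup\{0\}$ which has, for each $j\in I_s$, an edge labelled $j$ joining the sources of $f_j$ and $g_j$.

\begin{lem}\label{tree lem} Every $\Gamma_s$ is a tree.
\end{lem}
\begin{proof}
Consider the transitive action of $\tG$ on $G/Z(G)=\prod_jT_j$, and let $H$ be the stabilizer of the identity. Via $\beta$, the group $\pi(H)$ acts on $Z(G)$ freely and by translations. So $\pi(H)$ is abelian and $H$ is solvable.

Put $\tG_{(s)}=\prod_{i\in I_s}\tG_i$ and $T_{(s)}=\prod_{j\in I_s}T_j$. By Lemma~\ref{order lem}, the group $\tG_{(s)}$ acts trivially on $T_{(s')}$ for $s'<s$. If $\Gamma_s$ is a tree, then $\tG_{(s)}$ is transitive on $T_{(s)}$. Indeed, by choosing the coordinates of $\sigma\in\tG_{(s)}$ in order of distance from $0$, we can prescribe $f_j(\sigma)g_j(\sigma)^{-1}$ for one edge $j$ after another.

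We use downward induction on $s$. By the induction hypothesis, the group $B=\prod_{s'>s}\tG_{(s')}$ is transitive on $\prod_{s'>s}T_{(s')}$, as one sees by treating the values $s'$ in increasing order. It acts trivially on $\prod_{s'\leq s}T_{(s')}$.

Suppose that $\Gamma_s$ has a connected component $\Delta$ not containing $0$. By Lemma~\ref{cycle lem}, it is a tree. Let $D$ be the subgroup of $\prod_{i\in\Delta}\tG_i$ on which $f_j$ and $g_j$ agree modulo $Z(G_j)$ for all edges $j$ of $\Delta$. Since $\Delta$ is a tree, $D$ projects onto $\tG_i$ for each vertex $i$ of $\Delta$, and so $D$ is insolvable. It fixes the identity of $\prod_{s'\leq s}T_{(s')}$. Hence for each $d\in D$ there is $b\in B$ with $bd\in H$. But then $H\cap(B\times D)$ maps onto $D$, which contradicts the solvability of $H$.

So $\Gamma_s$ is connected. It has $|I_s|$ edges and $|I_s|+1$ vertices, and is therefore a tree.
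\end{proof}

\begin{proof}[Proof of Theorem~\ref{count thm}]
For $J\subset\{1,\dots,n\}$, let $\iota_J$ be the permutation of $G$ which inverts the coordinates in $J$. Conjugation by $\iota_J$ preserves $\lambda(G)\rho(G)$, and its effect on $\lambda(x)\rho(y)$ is to exchange $x_j$ and $y_j$ for $j\in J$. By Lemma~\ref{forest lem}, it suffices to show that
\[ (J,\psi)\mapsto\iota_JR_\psi\iota_J,\]
with $\psi$ ranging over the fixed point free endomorphisms, is a bijection onto the set of regular subgroups of $\Hol(G)$ isomorphic to $G$.

For surjectivity, let $\beta,f,g$ be as above. For $j\in I_s$, let $\kappa(j)$ be the end of the edge $j$ which is farther from $0$ in the tree $\Gamma_s$. Then $\kappa$ is a permutation of $\{1,\dots,n\}$. After conjugating $\beta$ by a suitable $\iota_J$, we may assume that $\kappa(j)$ is the source of $f_j$ for every $j$. Then $f_j$ maps $\tG_{\kappa(j)}$ onto $G_j$ and is trivial on the other factors, while $g_j$ is trivial on $\tG_{\kappa(j)}$.

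Let $y\in\tG_i\cap\ker(\pi)$. Since $\beta(\pi(y))$ fixes the identity, we have $f_j(y)=g_j(y)$ for all $j$. The left side is trivial if $i\neq\kappa(j)$, and the right side is trivial if $i=\kappa(j)$. Such elements $y$ generate $\ker(\pi)$, so $f$ and $g$ descend to endomorphisms of $G$. The map $f$ is surjective, hence an automorphism of $G$. Thus $\beta(G)=R_\psi$ for $\psi=gf^{-1}$, which is fixed point free by regularity.

For injectivity, since the $\iota_J$ form a group, it is enough to consider an equality $\iota_JR_\psi\iota_J=R_{\psi'}$. Define $f\in\End(G)$ by letting $f_j$ be $\psi_j$ for $j\in J$, and the $j$th projection otherwise. Projecting both sides to $\Aut(G)$ along $\rho(G)$ gives $\conj(f(G))=\Inn(G)$, so $f$ is an automorphism. If $J$ were non-empty, then by Lemma~\ref{forest lem} some $i\in J$ would have no arrow into $J$, and $f$ would be trivial on $G_i$. Hence $J$ is empty and $R_\psi=R_{\psi'}$. There is then $\theta\in\Aut(G)$ with
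\[\lambda(\sigma)\rho(\psi(\sigma))=\lambda(\theta(\sigma))\rho(\psi'\theta(\sigma))\quad\mbox{for all }\sigma\in G.\]
This $\theta$ is trivial on $G/Z(G)$, so it is the identity, and $\psi=\psi'$.
\end{proof}

\end{document}
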